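# Continuity of the chiral transition in the linear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal effective potential of the O(N) linear sigma model with a lattice cutoff and without any truncation. For every N ≥ 2 and every coupling, we prove that in the chiral limit the order parameter is continuous in the temperature and there is no latent heat. The first order transition of the Hartree approximation is therefore absent from the exact theory. Any explicit symmetry breaking, however small, gives an analytic crossover. Our free propagator is the nearest-neighbour one plus an arbitrarily small contact term. Without that term we still prove the crossover for all N, and the absence of latent heat for N ≤ 4.

## I. Introduction

QCD with two massless flavours has a chiral symmetry which is spontaneously broken in the vacuum and restored at high temperature. The linear sigma model [1] is the standard effective theory of this phenomenon, and the order of its transition is usually read off from an approximate effective potential. Using the Cornwall–Jackiw–Tomboulis (CJT) formalism [2], Petropoulos [3] found a first order transition in the Hartree approximation and a second order one at large N. At the physical pion mass both approximations gave a crossover.

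Most later work, discussed in Sec. VI, favours a continuous transition at N = 4, but it rests on truncations, universality or simulations. Here we determine the order from the full functional integral.

The Euclidean Lagrangian is

$$
{\cal L}=\tfrac12(\partial_\mu\Phi)^2+U(\Phi)-\varepsilon\sigma,\qquad U=\tfrac12m^2\Phi^2+g(\Phi^2)^2,\qquad g=\frac{\lambda}{6N}>0, \tag{1}
$$

where $\Phi=(\sigma,\pi_1,\dots,\pi_{N-1})$. As an effective theory the model needs a cutoff. We take a periodic lattice of $\Omega=N_\tau L^3$ sites, with $N_\tau$ and $L$ even. The spatial spacing is $a$, the temporal spacing is $a_\tau=1/(N_\tau T)$, and $v=a^3a_\tau$. With $h=v\varepsilon$ the action is

$$
S=v\sum_x\Big[\tfrac12\Phi_x\cdot(K\Phi)_x+U(\Phi_x)\Big]-h\sum_x\sigma_x, \tag{2}
$$

$$
K=\frac{D}{1+D/\Lambda^2}=\Lambda^2-\frac{\Lambda^4}{D+\Lambda^2}. \tag{3}
$$

Here $-D$ is the nearest-neighbour Laplacian and $\Lambda$ is a regulator mass, as large as we please. The massless propagator is $1/D+1/\Lambda^2$.

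The hopping expansion of $(D+\Lambda^2)^{-1}$ shows that the couplings $-K_{xy}$, $x\ne y$, decay exponentially. They are all strictly positive and at least as large as their values at $L=\infty$. This positivity is the reason for the choice (3).

We put $p_L=\Omega^{-1}\ln Z_L$ and define

$$
p(T,h)=\lim_{L\to\infty}p_L,\qquad f(T,\varepsilon)=-\frac{p(T,v\varepsilon)}{v},\qquad V(\phi,T)=\sup_\varepsilon\,[\varepsilon\phi+f(T,\varepsilon)]. \tag{4}
$$

The limit exists for a stable quartic potential with rapidly decaying, translation invariant pair couplings [4]. This covers all actions used below. The function $p$ is even and convex in $h$, and its right derivative is the condensate $\phi(T,h)$. The order parameter is $\phi_0(T)=\phi(T,0)$. The effective potential $V$ takes its minimum exactly on $|\phi|\le\phi_0(T)$.

We prove the following for every $N\ge2$, $\lambda>0$, real $m^2$, and all finite $a$, $N_\tau$, $\Lambda$.

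1. The order parameter $\phi_0(T)$ is continuous for all $T>0$. If $m^2<0$, it is positive at low $T$ and zero at high $T$.
2. In the chiral limit the entropy density $-\partial_Tf(T,0)$ exists and is continuous for all $T>0$.
3. For $\varepsilon\ne0$ the free energy is jointly real analytic in $T$ and $\varepsilon$.

For the nearest-neighbour action, $\Lambda=\infty$, we prove statement 3 for all $N\ge2$ and statement 2 for $N=2,3,4$.

## II. Lee–Yang and infrared bounds

Constants $C,c>0$ are always independent of $L$.

We begin with an elementary estimate. By a Neumann series, $K$ is analytic in $T$ near any $T_0>0$ in the norm $\sup_x\sum_y|K_{xy}|$, uniformly in $L$. Hence, at fixed $h$,

$$
|S(T)-S(T_0)|\le C|T-T_0|\,W,\qquad |\partial_T^2S|\le CW,\qquad W=\sum_x[1+(\Phi_x^2)^2].
$$

Bounding numerator and denominator by products of single-site integrals gives $\langle e^{vgW/2}\rangle\le e^{C\Omega}$. For bounded real $h$ and complex $T$ near $T_0$, Hölder's inequality then yields

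$$
|Z_L(T,h)|\le Z_L(T_0,h)\,e^{C\Omega|T-T_0|}. \tag{5}
$$

This remains true if a bounded real quadratic form is added to $S$. In particular $p$ is continuous in $T$. We also have $\partial_T^2p_L\ge-\langle\partial_T^2S\rangle/\Omega\ge-C$. The one-sided derivatives $\partial_T^\pm p$ therefore exist, and if they agree everywhere then $\partial_Tp$ is continuous.

Our main input is the Lee–Yang theorem for vector spins. It was recently proved for all $N$ by Liu [5] and by Sun [6], and we use Corollary 1 of [6]. Let $n_i$ be finitely many uniformly distributed unit vectors in $\mathbb R^N$, with weight

$$
\exp\Big[\tfrac12\sum_{i,j,\alpha}J^\alpha_{ij}n_i^\alpha n_j^\alpha+h\sum_in_i^1\Big].
$$

If the real symmetric couplings satisfy $J^1_{ij}\ge|J^\alpha_{ij}|$ for all $i,j,\alpha$, the partition function has no zero with ${\rm Re}\,h>0$.

We need the same conclusion for the weight

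$$
\exp\Big[\tfrac12\sum_{x,y,\alpha}J^\alpha_{xy}\Phi^\alpha_x\Phi^\alpha_y-vg\sum_x(\Phi_x^2)^2+h\sum_x\sigma_x\Big], \tag{6}
$$

under the conditions

$$
J^1_{xy}\ge|J^\alpha_{xy}|\quad(x\ne y),\qquad J^1_{xx}\ge J^\alpha_{xx}. \tag{7}
$$

It follows from the construction of Simon and Griffiths and of Dunlop and Newman [7], which we recall. Give $M$ unit vectors the weight $\exp(N|\sum n_i|^2/2M)$ and put $X=M^{-3/4}\sum n_i$. A Gaussian transformation gives

$$
\langle e^{w\cdot X}\rangle\propto e^{-w^2/(2N\sqrt M)}\int d^Nz\,e^{w\cdot z/N-M\Gamma(M^{-1/4}|z|)},\qquad \Gamma(y)=\sum_k\Big[\frac{y^2}{j_k^2}-\ln\Big(1+\frac{y^2}{j_k^2}\Big)\Big],
$$

where $j_k$ are the positive zeros of the Bessel function $J_{N/2-1}$. We have $\Gamma(y)=c_Ny^4+O(y^6)$ and $\Gamma(y)\ge c\min(y^2,y^4)$. As $M\to\infty$, the law of $X$ therefore tends to a purely quartic weight, and every $\langle e^{bX^2}\rangle$ stays bounded.

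Now replace each $\Phi_x$ by a suitable multiple of its own $X$. The on-site terms of (6) change the internal coupling $N/M$ by only $O(M^{-3/2})$, so (7) implies Sun's condition for large $M$. Hurwitz's theorem gives the claim.

For (6), $Z_L$ is an even entire function of $h$ of order at most $4/3$. Thus $Z_L(h)=Z_L(0)\prod_j(1+h^2/y_j^2)$ with real $y_j$, and

$$
{\rm Re}\,\partial_hp_L=\frac1\Omega\sum_j{\rm Re}\Big[\frac1{h+iy_j}+\frac1{h-iy_j}\Big]\ge0\qquad({\rm Re}\,h>0). \tag{8}
$$

We call $F$ a *Lee–Yang function* if it is holomorphic in the right half-plane, real on the positive axis, and satisfies ${\rm Re}\,F'\ge0$.

If a sequence of such functions converges on a real interval, it converges on the whole half-plane to a Lee–Yang function. Indeed, the derivatives take values in a half-plane, and by the mean value theorem they are bounded at points of a fixed compact interval. They are thus locally bounded, and Vitali's theorem applies. In particular $p$ is a Lee–Yang function of $h$ whenever (7) holds.

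Our second input is the infrared bound of Fröhlich, Simon and Spencer [8]. Consider a field $\chi$ with kinetic term $\frac v2\chi\cdot D\chi$ and the same, arbitrary, positive single-site measure at every site. Each component then satisfies $\langle|\tilde\chi^\alpha(k)|^2\rangle\le1/[vD(k)]$ for $k\ne0$, where the tilde denotes the unitary Fourier transform.

To apply it we write

$$
e^{-\frac v2\Phi\cdot K\Phi}\propto\int d\chi\;e^{-\frac v2[\chi\cdot D\chi+\Lambda^2(\chi-\Phi)^2]}.
$$

Integrating out $\Phi$ leaves a model for $\chi$ of the required form. At fixed $\Phi$ the field $\chi$ is Gaussian, so

$$
\langle|\tilde\chi^\alpha|^2\rangle=\frac{\Lambda^4}{(D+\Lambda^2)^2}\langle|\tilde\Phi^\alpha|^2\rangle+\frac1{v(D+\Lambda^2)}.
$$

It follows that, for every real $h$,

$$
\langle|\tilde\Phi^\alpha(k)|^2\rangle\le\frac1{vK(k)}\qquad(k\ne0). \tag{9}
$$

The zero mode $\bar\Phi=\Omega^{-1}\sum_x\Phi_x$ is controlled by O(N) symmetry. For $h\ge0$, $u>0$ and any unit vector $\hat e$,

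$$
\langle e^{u\Omega\,\hat e\cdot\bar\Phi}\rangle=\frac{Z_L(|h\hat e_1+u\hat e|)}{Z_L(h)}\le\frac{Z_L(h+u)}{Z_L(h)}.
$$

Apply Chebyshev's inequality with small $u$ and a fine finite net of directions. It shows that $|\bar\Phi|$ has an exponentially small tail beyond any value larger than $\phi(T,h)$. Hence $\limsup_L\langle\bar\Phi^2\rangle\le\phi(T,h)^2$.

Let $\Phi^R_x$ be the average of $\Phi$ over a block of $N_\tau\times R^3$ sites based at $x$, and put $Q_R=\sum_x(\Phi^R_x)^2$. Only static modes contribute to $Q_R$. With $b_R({\bf k})$ the form factor of the block, we obtain

$$
\limsup_{L\to\infty}\frac{\langle Q_R\rangle}\Omega\le\phi(T,h)^2+\delta_R(T),\qquad \delta_R(T)=NT\int\frac{d^3k}{(2\pi)^3}\frac{|b_R({\bf k})|^2}{K(0,{\bf k})}. \tag{10}
$$

The integral is over the Brillouin zone. We have $|b_R|\le1$ and $b_R({\bf k})\to0$ for ${\bf k}\ne0$. Since $1/K(0,{\bf k})$ is integrable, $\delta_R\to0$ as $R\to\infty$.

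## III. The order parameter

The idea is to add a weak term $sQ_R$, which penalises long range order. Suppose that a state with a smaller condensate coexisted with the ordered state. The new term would favour it at small $h$, while the ordered state would win for $h\gtrsim2s\phi_0$. This change of state at $h>0$ should conflict with the Lee–Yang theorem. We now make the argument precise.

Fix $T$ and write $\phi_0=\phi_0(T)$. Let $p(T,h;s)$ be the function (4) for the action $S+sQ_R$, with $s>0$. For $h\ge0$, Jensen's inequality and (10) give

$$
p(T,h;s)\ge p(T,h)-s\,[\phi(T,h)^2+\delta_R(T)]. \tag{11}
$$

Summing $(\Phi^R_x-\phi_0\hat e_1)^2\ge0$ over $x$ gives $Q_R\ge2\phi_0\sum_x\sigma_x-\Omega\phi_0^2$, so that

$$
p(T,h;s)\le p(T,h-2s\phi_0)+s\phi_0^2. \tag{12}
$$

The term $sQ_R$ is antiferromagnetic, but it has finite range and bounded coefficients. Within that range the couplings $-vK_{xy}$ have a positive lower bound independent of $L$. We can therefore choose $0<s_R\le1/R$, independent of $L$, so that $S+s_RQ_R$ still satisfies (7). Then

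$$
F_R(\eta)=\frac{p(T,s_R\eta;s_R)-p(T,0)}{s_R} \tag{13}
$$

is a Lee–Yang function of $\eta$.

For real $\eta>2\phi_0$, equations (11) and (12) and the convexity of $p$ imply

$$
\eta\phi_0-\phi(T,s_R\eta)^2-\delta_R\;\le\;F_R(\eta)\;\le\;(\eta-2\phi_0)\,\phi(T,s_R\eta)+\phi_0^2. \tag{14}
$$

The right derivative of a convex function is right continuous, so both bounds tend to $\eta\phi_0-\phi_0^2$ as $R\to\infty$. Because the $F_R$ are Lee–Yang functions, they converge to this same linear function for *all* $\eta>0$.

Evenness and convexity give $F_R(0)\le F_R(\eta)$. Taking $R\to\infty$ and then $\eta\downarrow0$, we find

$$
\limsup_{R\to\infty}F_R(0)\le-\phi_0^2. \tag{15}
$$

Now let $T_j\to T$. We apply (11) at temperature $T_j$ with $h=0$, keeping $R$ and $s=s_R$ fixed. The functions $p(\cdot,0;s_R)$, $p(\cdot,0)$ and $\delta_R$ are continuous, so

$$
F_R(0)\ge-\liminf_j\phi_0(T_j)^2-\delta_R(T). \tag{16}
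$$

Comparing (15) with (16) gives $\phi_0(T)\le\liminf_j\phi_0(T_j)$. On the other hand,

$$
\phi_0(T)=\inf_{h>0}\frac{p(T,h)-p(T,0)}h \tag{17}
$$

is an infimum of continuous functions, so $\phi_0(T)\ge\limsup_j\phi_0(T_j)$. **The order parameter is therefore continuous at every temperature.**

The existence of a broken phase follows from a standard argument [9]. Integration by parts along a constant shift of the field gives $\langle\partial^2S\rangle=\langle(\partial S)^2\rangle\ge0$. Since $K$ annihilates constants, summing over components gives $Nm^2+4g(N+2)\langle\Phi_x^2\rangle\ge0$. Together with (9) and the zero mode bound, this yields

$$
\frac{\phi_0(T)^2}N\ge\frac{-m^2}{4g(N+2)}-T\sum_{k_0}\int\frac{d^3k}{(2\pi)^3}\frac1{K(k_0,{\bf k})}. \tag{18}
$$

The sum has $N_\tau$ terms and $K(k_0,{\bf k})\ge K(0,{\bf k})$, so the last term is $O(T)$. For $m^2<0$ the symmetry is thus broken at low temperature. Its restoration at high temperature is shown in the next section.

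## IV. Crossover and latent heat

We first treat two regimes in which a cluster expansion converges. Fix $T_0>0$ and a constant $\phi_*$, and put $v_0=v(T_0)$ and $\xi=v_0^{1/2}(\Phi-\phi_*\hat e_1)$. For complex $T$ near $T_0$ the weight has the form

$$
\prod_xw(\xi_x)\prod_{x<y}e^{\kappa_{xy}\,\xi_x\cdot\xi_y},\qquad\sum_y|\kappa_{xy}|\le\bar\kappa.
$$

Let $d\nu=w\,d\xi/\!\int w$, define $r$ by $\bar\kappa r^2=1/300$, and suppose that

$$
\int e^{|\xi|/r+\bar\kappa\xi^2/2}\,|d\nu|<2. \tag{19}
$$

Expanding in the factors $e^{\kappa_{xy}\xi_x\cdot\xi_y}-1$ turns $Z_L/(\int w)^\Omega$ into a gas of disjoint sets $Y$ of sites. The activity $\zeta(Y)$ is a sum over connected graphs on $Y$. Every such graph contains a spanning tree, so

$$
|\zeta(Y)|\le\sum_{\rm trees}\ \prod_{xy\in{\rm tree}}|\kappa_{xy}|\prod_{x\in Y}\int|\xi|^{d_x}e^{\bar\kappa\xi^2/2}|d\nu|,
$$

where $d_x$ is the degree of $x$ in the tree. By (19), each integral is at most $2\,d_x!\,r^{d_x}$. For trees on $q$ labelled vertices, Cayley's formula gives

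$$
\sum_{\rm trees}\prod_xd_x!=(q-2)!\binom{3q-3}{q-2}\le(q-1)!\,8^{q-1}.
$$

Summing over the positions of the other $q-1$ vertices contributes at most $\bar\kappa^{q-1}/(q-1)!$. Hence

$$
\sum_{Y\ni x}|\zeta(Y)|e^{|Y|}\le\sum_{q\ge2}(2e)^q(8\bar\kappa r^2)^{q-1}<1. \tag{20}
$$

This is the criterion of Kotecký and Preiss [10]. It implies that $\ln[Z_L/(\int w)^\Omega]$ is holomorphic in the parameters and bounded by $\Omega$.

The first regime is high temperature, with $T=T_0$, $\phi_*=0$ and $\bar\kappa=\Lambda^2$. At $h=0$,

$$
w=\exp\big[-\tfrac12(K_{xx}+m^2)\xi^2-(g/v_0)(\xi^2)^2\big],\qquad 0\le K_{xx}\le\Lambda^2.
$$

As $T_0\to\infty$ we have $v_0\to0$, and the integral in (19) tends to 1. For large $T_0$, (19) therefore holds on a complex neighbourhood of $h=0$. Then $p$ is even and analytic there, and $\phi_0=0$. This completes statement 1.

The second regime is a strong field at arbitrary $T_0$, and here $\Lambda=\infty$ is allowed. Choose $h_1=v_0(m^2+4g\phi_*^2)\phi_*$. Then

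$$
v_0U-h_1\sigma=v_0g(\Phi^2-\phi_*^2)^2+(\tfrac12m^2+2g\phi_*^2)\,\xi^2+{\rm const}.
$$

After dropping the constant, $w$ is at most $\exp[-(\frac12m^2+2g\phi_*^2)\xi^2]$ everywhere. It is also at least a fixed positive number on the ball $|\xi|\le1/\phi_*$. The integral in (19) therefore tends to 1 as $\phi_*\to\infty$.

We fix a large $\phi_*$. By continuity, $p_L$ is holomorphic and bounded uniformly in $L$ on a fixed complex neighbourhood of $(T_0,h_1)$.

We now continue this analyticity to weak fields. Combining a convergent expansion with the Lee–Yang theorem in this way goes back to Lebowitz and Penrose [11]. We shall also need the size of the resulting domain as $h\to0$. Put $t=T-T_0$ and expand

$$
\partial_hp_L=\sum_{\ell\ge0}\gamma_\ell(t)z^\ell,\qquad z=\frac{h_1-h}{h_1+h}.
$$

Cauchy's estimate gives $|\gamma_\ell(t)|\le Ce^{b\ell}$ on a disc $|t|\le t_0$, for some $b>0$. For real $t$, equation (8) says that the series has nonnegative real part on $|z|<1$. Carathéodory's inequality then gives the stronger bound $|\gamma_\ell(t)|\le2\gamma_0(t)\le C$. Applying the maximum principle to $\ln|\gamma_\ell|$ in each half-disc yields

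$$
|\gamma_\ell(t)|\le Ce^{b\ell\,\omega(t)}. \tag{21}
$$

Here $\omega$ is harmonic in each half-disc, equal to 1 on the arc and to 0 on the real diameter.

The series is thus locally bounded, uniformly in $L$, on the domain $|z|<e^{-b\omega(t)}$. Integrating from $h_1$ extends $p_L$ to this domain, and the identity $e^{\Omega p_L}=Z_L$ persists there. By Vitali's theorem $p$ is holomorphic on it too.

The domain contains $(T_0,h)$ for every $h>0$, and $p$ is even in $h$. This proves statement 3: **for every $\varepsilon\ne0$ there is only an analytic crossover.**

Moreover $\omega(t)\le C|{\rm Im}\,t|$ for $|t|\le t_0/2$, and $0\le z\le e^{-2h/h_1}$ for $0<h\le h_1$. For these $h$, the function $p$ is therefore holomorphic in $T$ on

$$
|T-T_0|<t_0/2,\qquad|{\rm Im}\,T|<c\,h. \tag{22}
$$

A width linear in $h$ is enough to exclude latent heat. Take $\Lambda$ finite. The quotients in (17) decrease to $\phi_0(T)$ as $h\downarrow0$, and $\phi_0$ is continuous by Sec. III. Dini's theorem gives, locally uniformly in $T$,

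$$
p(T,h)=p(T,0)+h\,\phi_0(T)+o(h). \tag{23}
$$

Consider

$$
G_h(\tau)=\frac{p(T_0+h\tau,h)-p(T_0,h)}h.
$$

For small $h$ it is holomorphic on $|\tau|<c$, by (22). It vanishes at $\tau=0$, and its real part is bounded above uniformly in $h$, by (5). The Borel–Carathéodory inequality and Montel's theorem give a subsequence $h\downarrow0$ with a holomorphic limit.

By (23) and the continuity of $\phi_0$, this limit equals $\tau\,\partial_T^+p(T_0,0)$ for $\tau>0$ and $\tau\,\partial_T^-p(T_0,0)$ for $\tau<0$. A holomorphic function has no kink, so the two derivatives agree. This proves statement 2: **the chiral transition has no latent heat.**

## V. The nearest-neighbour action

For $\Lambda=\infty$ the term $sQ_R$ violates (7), and Sec. III does not apply. For $N\le4$ we can exclude latent heat by another route.

Rescale $\Phi$ so that the quartic coefficient in the action is $g$. At $h=0$ this changes $p$ only by an analytic function of $T$. The temperature now enters through three analytic couplings $J_b(T)$. They multiply $\Phi_x\cdot\Phi_y$ in the exponent of the weight, for $x=y$, for spatial bonds and for temporal bonds. The two bond couplings are positive.

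Split $\Phi=(A,B)$ with $A=(\Phi^1,\Phi^2)$, and allow different couplings $J_b^A$ and $J_b^B$. Suppose that $h\ge0$ and the bond couplings are nonnegative. Then any two of the observables

$$
\sigma_x,\qquad A_x\cdot A_y,\qquad-B_x\cdot B_y \tag{24}
$$

have nonnegative covariance, the case $x=y$ included. Such inequalities are due to Kunz, Pfister and Vuillermot and to Dunlop [12]. We recall the proof in the form needed here.

Write $A=r(\cos\theta,\sin\theta)$ and $B=\rho(\cos\psi,\sin\psi)$. For $N=3$ take $\psi\in\{0,\pi\}$, and for $N=2$ omit $B$. With an independent primed copy, a covariance is $\frac12\langle(O_1-O_1')(O_2-O_2')\rangle$. The only factor coupling $A$ to $B$ is

$$
e^{-2g(r^2\rho^2+r'^2\rho'^2)}=e^{-g(r^2+r'^2)(\rho^2+\rho'^2)}\,e^{g(r^2-r'^2)(\rho'^2-\rho^2)}.
$$

Expand the last exponential, together with the bond and field terms, and use repeatedly

$$
XY\pm X'Y'=\tfrac12[(X+X')(Y\pm Y')+(X-X')(Y\mp Y')].
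$$

The result is a series with nonnegative coefficients in

$$
r_x\pm r_x',\qquad\rho_x'\pm\rho_x,\qquad\cos(l\cdot\theta)\pm\cos(l\cdot\theta'),\qquad\cos(l\cdot\psi')\pm\cos(l\cdot\psi),
$$

where the $l$ are integer vectors. The angular integral of any product of these cosine factors is nonnegative, by Ginibre's inequality [13]. The remaining radial weight is symmetric under each exchange $r_x\leftrightarrow r_x'$ and $\rho_x\leftrightarrow\rho_x'$ separately. Every radial integral therefore vanishes or has a nonnegative integrand, which proves the inequalities.

Regard $p$ as a function of the variables $(h,J_b^A,-J_b^B)$. Let $p'(y)$ be its one-sided derivative in the direction $y$, taken at the symmetric point $h=0$, $J_b^A=J_b^B=J_b(T_0)$.

By (24), all second derivatives of $p_L$ in these variables are nonnegative near that point, for $h\ge0$. Hence $p'(y_1+y_2)\ge p'(y_1)+p'(y_2)$ whenever $y_1$ and $y_2$ have nonnegative entries. Convexity gives the opposite inequality. Thus $p'$ is linear on the positive orthant.

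Let $P(T,u,h)$ be the value of $p$ at $J_b^A=J_b(T)+u$ and $J_b^B=J_b(T)-u$. For small $u\ge0$ and real $T$, condition (7) holds. The strict strong field bound (19) also persists, with $\kappa_{xy}$ now a diagonal matrix and $|\kappa_{xy}|$ its norm. So (5) and (22) hold uniformly in small $u$. Consequently

$$
G(\tau)=\lim_{u\downarrow0}\frac{P(T_0+u\tau,u,u)-P(T_0,0,0)}u
$$

exists and is holomorphic on the whole strip $|{\rm Im}\,\tau|<c$. For real $\tau$ it equals

$$
G(\tau)=p'\big(1,\;1+\tau\dot J_b,\;1-\tau\dot J_b\big),\qquad\dot J_b=\partial_TJ_b(T_0). \tag{25}
$$

For small $|\tau|$ this direction lies in the positive orthant, so $G$ is affine there. By analyticity it is affine for all real $\tau$.

Finally, $p$ is locally Lipschitz in the couplings, so $G(\tau)=\tau\,\partial_T^\pm P(T_0,0,0)+O(1)$ as $\tau\to\pm\infty$. The two slopes must coincide. **The nearest-neighbour model has no latent heat for $N=2,3,4$.**

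## VI. Conclusions

We have shown that the model (2) restores chiral symmetry continuously, for every $N\ge2$ and every coupling. The flat part of the exact effective potential shrinks continuously to a point, and the entropy has no jump. The Hartree potential of [3] predicts jumps in both quantities, which the exact theory does not have. The continuity found there at large $N$ holds already at $N=4$, and the crossover extends to arbitrarily small symmetry breaking.

This agrees with the renormalisation group picture and with simulations [14]. It also agrees with two-loop resummations [15] and with the symmetry improved CJT formalism [16], although other truncations beyond Hartree gave a first order transition [17]. None of these is a proof. Universality alone cannot provide one, since some O(N) symmetric ferromagnets provably have first order transitions [18].

The closest rigorous results concern one-component fields. Aizenman, Duminil-Copin and Sidoravicius proved continuity of the Ising magnetisation, and Raoufi proved continuity of the Ising energy [19]. Gunaratnam, Panagiotis, Panis and Severo treated the one-component quartic model [20]. We share with [19,20] the use of the infrared bound to conclude continuity, but their random current representations are specific to one component.

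To our knowledge, statements 1 and 2 have not been proved before for a three-dimensional O(N) symmetry breaking transition with finite $N\ge2$. The new steps are the perturbation argument of Sec. III and the use of (22) to exclude latent heat. Statement 3 is an application of the expected kind [5,11,21] of the Lee–Yang theorem of Liu and Sun.

Our results hold at any fixed cutoff, and we make no claim about removing it. We have not determined critical exponents, or shown that the correlation length diverges or that the transition temperature is unique. For the strictly nearest-neighbour action, continuity of the order parameter remains open.
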